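\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Real Unitary Error Bases in Odd Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for all but finitely many $n$, the space of real $n\times n$ matrices has a trace-orthogonal basis consisting of orthogonal matrices. The same holds for skew-symmetric matrices, for all but finitely many even $n$.
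\end{abstract}

\maketitle

\section{Introduction}

A family of $n^2$ unitary $n\times n$ matrices is called a \textit{unitary error basis} of order $n$ if $\tr(U^*V)=0$ for any two distinct members $U,V$. We call the basis \textit{real} if its members are real orthogonal matrices. A real error basis is the same thing as an orthonormal basis of $\R^n\otimes\R^n$ made of maximally entangled vectors. By a theorem of Werner \cite{W}, unitary error bases correspond to the teleportation and dense coding schemes that use the least possible resources. Real bases give such schemes with real amplitudes only. The problem treated here is to find the orders in which real error bases exist.

Over the complex numbers, the clock and shift matrices give a basis in every order \cite{S}. Further bases come from projective representations of groups \cite{K}, from Latin squares and Hadamard matrices \cite{W}, and from quantum Latin squares \cite{MV}. Over the reals, a complex basis of order $m$ easily gives a basis of order $2m$. Odd orders are different. The constructions of \cite{K} and \cite{W} are never real there (Remark \ref{rold}), and in order $3$ there is no real basis at all. A count of parameters also speaks against existence, since $n^2(n^2-1)/2$ equations are imposed on $n^3(n-1)/2$ unknowns. We know of no earlier example in any odd order $n>1$.

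We show in Theorem \ref{tmain} that real error bases nevertheless exist in all but finitely many orders. For $n\equiv1\pmod 4$ the construction covers every $n\ge 61$. For $n\equiv3\pmod4$ it relies on an asymptotic theorem of Lamken and Wilson, and we do not obtain a numerical bound. The main new step is a parity-changing configuration of planes, built in Section \ref{sodd}. In Theorem \ref{tskew} the same configuration gives orthogonal bases of $\so(n)$ made of complex structures. For all large even $n$, this is a real form of a result of Girard et al.\ \cite{GL} on the Werner--Holevo channel.

\section{Preliminaries}\label{spre}

For a finite set $X$, the space $\R^X$ has its standard inner product. A \textit{coordinate subspace} is one spanned by standard basis vectors. We write $\langle v_1,\ldots,v_r\rangle$ for a real linear span and $E_{yx}$ for the matrix units. Matrices carry the inner product $\tr(A^TB)$. For subspaces $D\subset\R^X$ and $W\subset\R^Y$, we denote by $\Hom(D,W)$ the space of matrices that vanish on $D^\perp$ and have image in $W$. A \textit{plane} is a two-dimensional subspace.

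\subsection{Rotations between planes}\label{ssrot}

Let $D$ and $Q$ be oriented planes, with positive orthonormal bases $(d,d')$ and $(q,q')$. Set
$$
\cC(D,Q)=\langle\, qd^T+q'd'^T,\ q'd^T-qd'^T\,\rangle\subset\Hom(D,Q).
$$
This space consists of the multiples of the orientation-preserving isometries $D\to Q$. Each of its elements of squared length $2$ is such an isometry. If $\overline Q$ is $Q$ with the opposite orientation, then
\begin{equation}\label{egr}
\Hom(D,Q)=\cC(D,Q)\oplus\cC(D,\overline Q).
\end{equation}
For $D=Q$ this is the division $\ZZ_2$-grading of $M_2(\R)$ with identity component $\C$, one of the basic real gradings in \cite{BZ}. We shall cut a matrix space into two-dimensional components of this kind and a few lines.

Put $u_Q=(q+iq')/\sqrt2$. This unit vector is determined by $Q$ up to a phase. We say that oriented planes $Q_1,\ldots,Q_r$ form an \textit{isotropic basis} of a real subspace $W$ if $u_{Q_1},\ldots,u_{Q_r}$ is an orthonormal basis of the Hermitian space $W\otimes\C$. For example, one can split $W$ into mutually orthogonal planes and take each of them with both orientations.

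\begin{lemma}\label{liso}
If $Q_1,\ldots,Q_r$ is an isotropic basis of $W$ and $D$ is an oriented plane, then $\Hom(D,W)$ is the orthogonal sum of the spaces $\cC(D,Q_j)$.
\end{lemma}

\begin{proof}
The complexification of $\cC(D,Q_j)$ is spanned by $u_{Q_j}u_D^*$ and its complex conjugate. Since $u_D$ is orthogonal to $\overline{u_D}$, these $2r$ matrices form an orthonormal basis of $\Hom(D,W)\otimes\C$.
\end{proof}

\subsection{Blocks}\label{ssblocks}

Consider a finite tripartite graph with parts $K,X,Y$. For $k\in K$, let $X(k)$ and $Y(k)$ be the sets of neighbours of $k$ in $X$ and in $Y$.

\begin{definition}\label{dblock}
Such a graph is a \emph{block} if one can attach to each $k\in K$ a list of pairs $(D,Q)$ of oriented planes $D\subset\R^X$, $Q\subset\R^Y$, called the \emph{pieces at $k$}, so that the following hold.
\begin{enumerate}
\item[(B1)] For each $k$, the space $\R^{X(k)}$ is the orthogonal sum of the planes $D$ of the pieces at $k$, and $\R^{Y(k)}$ is the orthogonal sum of their planes $Q$.
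\item[(B2)] The span of the $E_{yx}$, for $x\in X$ adjacent to $y\in Y$, is the orthogonal sum of the spaces $\cC(D,Q)$ over all pieces.
\end{enumerate}
The total number of pieces is the \emph{size} of the block.
\end{definition}

Comparing dimensions, we see that a block of size $p$ has exactly $2p$ edges between any two of its parts.

Let $K_n^{(r)}$ be the digraph on $n$ vertices that has one arc of each of $r$ colours from every vertex to every other vertex. Until Section \ref{sskew}, we view a block as a coloured digraph by directing its edges $K\to X$, $K\to Y$ and $X\to Y$, with colours $1$, $2$ and $3$, respectively. A \textit{decomposition} of $K_n^{(r)}$ into given coloured digraphs is a partition of its arcs into copies of them.

\subsection{Two theorems from design theory}

For a digraph $G$ whose arcs have colours $1,\ldots,r$, let $\mu(G)\in\ZZ^r$ list the numbers of arcs of each colour. The \textit{degree vector} of a vertex is $(\mathrm{in}_1,\mathrm{out}_1,\ldots,\mathrm{in}_r,\mathrm{out}_r)$, the list of its indegrees and outdegrees in each colour. We write $\mathbf 1$ for a vector of ones.

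\begin{theorem}[{Lamken and Wilson \cite[Theorem 1.2]{LW}}]\label{tLW}
Let $\cG$ be a finite family of loopless $r$-coloured digraphs, each having at most one arc from any vertex to any other. Suppose that $\mathbf 1$ is a combination of the vectors $\mu(G)$, $G\in\cG$, with positive rational coefficients. Then $K_n^{(r)}$ has a decomposition into members of $\cG$ for every sufficiently large $n$ such that $n(n-1)\mathbf 1$ is an integer combination of the $\mu(G)$ and $(n-1)\mathbf 1$ is an integer combination of the degree vectors of their vertices.
\end{theorem}

The next statement is recorded as \cite[Theorem 1.8]{KL}. We need it only for parts of two sizes, a case whose study goes back to Heinrich \cite{H}.

\begin{theorem}\label{tlatin}
Let a finite set $M$ be partitioned into at least five nonempty parts $M_i$, with $|M_i|\le3|M_j|$ for all $i,j$. Then there is a Latin square $\Lambda:M\times M\to M$ such that $\Lambda(M_i\times M_i)=M_i$ for every $i$.
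\end{theorem}

\section{Low-dimensional configurations. Main Theorem}\label{sld}

Two small configurations underlie our constructions in odd orders.

The first is the \textit{octahedron}, the complete tripartite graph with $|K|=|X|=|Y|=2$. Orient $D=\R^X$ and $Q=\R^Y$. Attach $(D,Q)$ to one vertex of $K$ and $(D,\overline Q)$ to the other. By (\ref{egr}), this is a block of size $2$.

The second is an isotropic basis of a space of odd dimension. Let $E$ be a Euclidean space with orthonormal basis $e,a_1,a_2,b_1,b_2$. For $j=0,1,2$ put
$$
c_j=\cos\tfrac{2\pi j}3,\quad s_j=\sin\tfrac{2\pi j}3,\quad a(j)=c_ja_1+s_ja_2,\quad b(j)=c_jb_1+s_jb_2,
$$
and define the unit vectors
\begin{equation}\label{efive}
x_j=\frac{\sqrt2\,e+b(j)}{\sqrt3},\qquad y_\pm=\frac{\sqrt3\,b_1\pm a_2}2,\qquad z_\pm=\frac{\pm\sqrt3\,b_2-a_1}2 .
\end{equation}
Let $P_j$ be the oriented plane with basis $(x_j,a(j))$, and let $P_\pm$ be the oriented plane with basis $(y_\pm,z_\pm)$.

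Vectors $p+ip'$ and $q+iq'$ are orthogonal exactly when $p\cdot q+p'\cdot q'=0$ and $p\cdot q'=p'\cdot q$. For $j\ne k$ we have
\begin{align*}
x_j\cdot x_k&=\tfrac12=-a(j)\cdot a(k), & x_j\cdot a(k)&=0=a(j)\cdot x_k,\\
x_j\cdot y_\pm&=\tfrac12c_j=-a(j)\cdot z_\pm, & x_j\cdot z_\pm&=\pm\tfrac12s_j=a(j)\cdot y_\pm,\\
y_+\cdot y_-&=\tfrac12=-z_+\cdot z_-, & y_+\cdot z_-&=0=z_+\cdot y_-.
\end{align*}
Hence $P_0,P_1,P_2,P_+,P_-$ is an isotropic basis of $E$. These are five equi-isoclinic planes in $\R^5$, a configuration known from the symmetric complex conference matrix of order $5$ (see \cite{E}).

We can now state the result.

\begin{theorem}\label{tmain}
A real error basis of order $n$ exists in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $n$ is even;
\item[\rm(ii)] $n\equiv1\pmod4$ and $n\notin\{5,9,33,45,57\}$;
\item[\rm(iii)] $n\equiv3\pmod4$ and $n$ is sufficiently large.
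\end{enumerate}
There is no real error basis of order $3$.
\end{theorem}

Part (i) and the last assertion are elementary and are included for completeness. We leave undecided the five orders excluded in (ii) and the finitely many orders $n>3$ not reached in (iii).

\begin{remark}\label{rold}
\normalfont
Let $n>1$ be odd. A real error basis cannot be closed under multiplication up to sign. Otherwise its members and their negatives would form a group of order $2n^2$, which has a subgroup of order $n^2$ spanning $M_n(\R)$. But a group of odd order has no nontrivial absolutely irreducible real representation. Nor can a real basis be of the shift-and-multiply type of \cite{W}, since this would need a real Hadamard matrix of order $n$.
\end{remark}

\begin{proof}[Proof of the last assertion of Theorem \ref{tmain}]
Suppose that $O_1,\ldots,O_9$ is a real error basis of order $3$. By Parseval's identity, $\sum_t(O_t)_{ia}(O_t)_{jb}=0$ whenever $(i,a)\ne(j,b)$. Hence each $2\times2$ minor, summed over $t$, gives zero. The cofactor matrix of $O_t$ is $\det(O_t)O_t$, so $\sum_t\det(O_t)O_t=0$. This contradicts linear independence.
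\end{proof}

Parts (i), (ii) and (iii) are proved below as Propositions \ref{peven}, \ref{pone} and \ref{pthree}.

\section{Two lemmas}\label{stl}

The first lemma mixes orthogonal components by means of a Fourier matrix. It is a real form of the way Hadamard matrices are used in \cite{W} and \cite{MV}.

\begin{lemma}\label{lmix}
Let a Euclidean space $L$ be the orthogonal sum of subspaces $L_j$ of dimension $1$ or $2$, at most two of which are lines. Then $L$ has an orthogonal basis such that the component of every basis vector in every $L_j$ has squared length $\dim L_j$.
\end{lemma}

\begin{proof}
Let $d=\dim L$, and identify each $L_j$ isometrically with $\R$ or $\C$. Consider the polynomial $z^d-1$ if there is a line among the $L_j$, and $z^d+1$ otherwise. In each case it has as many real roots as there are lines. Assign the real roots to the lines, and one root from each conjugate pair to the planes. Let $\lambda_j$ be the root assigned to $L_j$.

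For $0\le t<d$, let $v_t$ have component $\sqrt{\dim L_j}\,\lambda_j^t$ in $L_j$. Then $v_t\cdot v_{t'}$ is the sum of $\lambda^{t-t'}$ over all $d$ roots $\lambda$. This sum vanishes when $0<|t-t'|<d$.
\end{proof}

\begin{lemma}\label{lglue}
If $K_n^{(3)}$ has a decomposition into blocks, then there is a real error basis of order $n$.
\end{lemma}

\begin{proof}
Label the vertices $1,\ldots,n$, so that the planes of all the blocks lie in $\R^n$. For a vertex $k$, take all blocks of the decomposition that contain $k$ in their part $K$. Let $L^k$ be the sum of $\R E_{kk}$ and the spaces $\cC(D,Q)$ of all pieces at $k$ in these blocks.

Every ordered pair $(x,y)$ with $x\ne y$ is an arc of colour $3$ in exactly one block. By (B2), all the summands just listed are mutually orthogonal, and $M_n(\R)=L^1\oplus\cdots\oplus L^n$.

Every arc of colour $1$ leaving $k$ lies in exactly one block. By (B1), the $k$-th coordinate line and the planes $D$ of the pieces at $k$ therefore form an orthogonal decomposition of $\R^n$. Colour $2$ gives the same statement for the planes $Q$.

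Apply Lemma \ref{lmix} to $L^k$. Each resulting basis vector is the sum of $\pm E_{kk}$ and one isometry $D\to Q$ for each piece at $k$. It is thus an orthogonal matrix. The union of these bases over $k$ is the required basis.
\end{proof}

\section{Bases built from coordinate planes}\label{scoord}

\subsection{Case $n$ even}

Identify $\R^n$ with $\C^m$, where $n=2m$, and let $\kappa$ be complex conjugation. Let $U$ run over a unitary error basis of order $m$. The $4m^2$ maps $U$, $iU$, $U\kappa$, $iU\kappa$ are orthogonal transformations of $\R^n$. The real trace of a complex-linear map is twice the real part of its complex trace, and the real trace of an antilinear map is zero. So these maps are pairwise orthogonal, and we have the following.

\begin{proposition}\label{peven}
A real error basis exists in every even order.
\end{proposition}

\subsection{Case $n\equiv1\pmod 4$}

Here we decompose $K_n^{(3)}$ into octahedra. We use two standard methods of design theory: differences for small $n$, and filling holes for the rest.

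Let the vertex set be an abelian group $A$ of order $n$. Suppose we have $(n-1)/4$ triples $(s,x,y)$ in $A$ such that each of the three lists
\begin{equation}\label{ediff}
\pm s\pm x,\qquad \pm s\pm y,\qquad \pm x\pm y,
\end{equation}
taken over all triples and all signs, contains every nonzero element of $A$ exactly once. Then the octahedra
$$
K=\{g+s,g-s\},\quad X=\{g+x,g-x\},\quad Y=\{g+y,g-y\}\qquad(g\in A)
$$
decompose $K_n^{(3)}$. Indeed, the three lists give the differences along the arcs of colours $1$, $2$ and $3$ in the octahedra with $g=0$.

For $A=\ZZ_{21}$ one can take
$$
(6,1,4),\quad(1,9,5),\quad(4,5,3),\quad(1,5,4),\quad(10,8,2).
$$

Next let $A=\FF_q$ with $q\equiv1\pmod4$. Suppose that $s^2,x^2,y^2$ are nonzero and that their pairwise differences are nonsquares. Take the triples $(hs,hx,hy)$, where $h$ runs over representatives of the nonzero squares modulo $\pm1$. Exactly one of $s+x$ and $s-x$ is a square, so the first list in (\ref{ediff}) has the required property. The same argument applies to the other two. Suitable squares are as follows:
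$$
\begin{array}{c|cccc}
q&13,\ 37&17&29,\ 41&53\\ \hline
s^2,x^2,y^2&1,3,9&1,4,15&1,4,16&1,4,6
\end{array}
$$
For $q=p^2$ with $p=5$ or $7$, every element of $\FF_p$ is a square in $\FF_q$. Take a nonsquare $\nu$ and an affine line $c+\nu\FF_p$ not through $0$. Differences of its distinct points are nonsquares. It meets each of the $(p+1)/2\ge3$ lines through $0$ that consist of squares, so it contains three suitable squares. We have now treated $n=13,17,21,25,29,37,41,49,53$.

Finally let $n\ge61$. The integer $(n-1)/4\ge15$ is a sum of at least five terms equal to $3$ or $4$. So a set $M$ of size $(n-1)/2$ has a partition into at least five parts $M_i$ of size $6$ or $8$. Let $\Lambda$ be given by Theorem \ref{tlatin}, and take $\{\infty\}\cup(M\times\{1,2\})$ as the vertex set.

If $a$ and $b$ lie in different parts, then $\Lambda(a,b)$ lies in a third part. For each such ordered pair, form the octahedron
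$$
K=\{a\}\times\{1,2\},\quad X=\{b\}\times\{1,2\},\quad Y=\{\Lambda(a,b)\}\times\{1,2\}.
$$
Any two of $a$, $b$, $\Lambda(a,b)$ determine the third. Hence these octahedra cover exactly once each arc joining vertices over different parts. The remaining arcs form complete coloured digraphs on the sets $\{\infty\}\cup(M_i\times\{1,2\})$. These have $13$ or $17$ vertices and have already been decomposed.

The order $n=1$ is trivial, so Lemma \ref{lglue} gives the following.

\begin{proposition}\label{pone}
A real error basis exists in every order $n\equiv1\pmod4$, except possibly $n=5,9,33,45,57$.
\end{proposition}

\section{Bases of order $n\equiv3\pmod 4$}\label{sodd}

The sizes of the blocks in a decomposition of $K_n^{(3)}$ add up to $n(n-1)/2$, which is now odd. So we need a block of odd size. The five planes of Section \ref{sld} supply an odd number of pieces that satisfy (B2). The difficulty is to arrange (B1) as well, and we express it as a relation in an abelian group.

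\subsection{A group generated by planes}

Let $\R^8$ have the standard basis $e,a_1,a_2,b_1,b_2,t_1,t_2,t_3$, so that it contains $E$. Let $\cP$ be the free abelian group on the set of all unoriented planes in $\R^8$. A \textit{splitting} is an element $Q_1+\cdots+Q_r$ of $\cP$ in which the planes $Q_i$ are mutually orthogonal and span a coordinate subspace. Let $\Gamma$ be the quotient of $\cP$ by the subgroup generated by the splittings, and let $[Q]$ be the image of $Q$ in $\Gamma$. Relations of this type are familiar from frame functions \cite{G} and group-valued measures on subspaces \cite{NP}.

Coordinate planes vanish in $\Gamma$. Also, two decompositions of one subspace into orthogonal planes have the same sum in $\Gamma$. Indeed, both become splittings when we add one and the same decomposition of the orthogonal complement.

For a nonzero $v\in E$ set $[v]=[\langle v,t_1\rangle]$. Comparing the decompositions
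$$
\langle v,t_1\rangle\oplus\langle t_2,t_3\rangle=\langle v,t_2\rangle\oplus\langle t_1,t_3\rangle=\langle v,t_3\rangle\oplus\langle t_1,t_2\rangle,
$$
we see that $t_1$ may be replaced by $t_2$ or $t_3$ in this definition. We obtain two rules.
\begin{enumerate}
\item[(R1)] If $v,w\in E$ are nonzero and orthogonal, then $[\langle v,w\rangle]=[v]+[w]$.
\item[(R2)] If $v_1,\ldots,v_r$, where $r\le3$, is an orthogonal basis of a coordinate subspace of $E$, then $[v_1]+\cdots+[v_r]=0$.
\end{enumerate}
The first follows from $\langle v,w\rangle\oplus\langle t_1,t_2\rangle=\langle v,t_1\rangle\oplus\langle w,t_2\rangle$. The second holds because $\sum_i\langle v_i,t_i\rangle$ is a splitting.

For an orthonormal basis $F=(f_1,f_2,f_3,f_4)$ of $W=\langle a_1,a_2,b_1,b_2\rangle$ define
$$
\sigma(F)=\sum_{j=0}^2\bigl([c_jf_1+s_jf_2]+[c_jf_3+s_jf_4]\bigr).
$$

\begin{lemma}\label{ltrine}
The element $\sigma=\sigma(F)$ does not depend on $F$, and $2\sigma=0$.
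\end{lemma}

\begin{proof}
View $F$ as an isometry $\R^4\to W$. The set
$$
G=\{g\in O(4):\sigma(Fg)=\sigma(F)\text{ for all }F\}
$$
is a subgroup of $O(4)$. For $h\in M_2(\R)$ put
$$
J_h=\begin{pmatrix}0&-h^T\\ h&0\end{pmatrix}.
$$
For every real $\theta$ and every $j$, the matrix $\exp(\theta J_I)$ preserves the plane spanned by $(c_j,s_j,0,0)$ and $(0,0,c_j,s_j)$. By (R1), it leaves each of the three summands of $\sigma(F)$ unchanged. So it lies in $G$.

Let $h$ be one of the six symmetries of the triangle with vertices $(c_j,s_j)$. Then $\diag(I,h)$ permutes the terms of $\sigma(F)$, so it too lies in $G$. Conjugating, we find that $\exp(\theta J_h)\in G$ for all $\theta$.

The six matrices $h$ span $M_2(\R)$. Hence the corresponding $J_h$ span all skew-symmetric matrices with zero diagonal blocks, and so they generate the Lie algebra $\so(4)$. A connected Lie group is generated, as an abstract group, by any family of one-parameter subgroups whose tangent vectors generate its Lie algebra. Thus $G\supset SO(4)$. Since $G$ also contains a reflection, $G=O(4)$, and $\sigma(F)$ is independent of $F$.

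Now take $F=(a_1,a_2,b_1,b_2)$ and $F'=(a_2,-a_1,b_2,-b_1)$. Each vector occurring in $\sigma(F)$ forms an orthogonal basis of a coordinate plane with the corresponding vector in $\sigma(F')$. By (R2), $\sigma(F)+\sigma(F')=0$.
\end{proof}

\begin{lemma}\label{lrel}
In $\Gamma$ we have $[P_0]+[P_1]+[P_2]+[P_+]+[P_-]=0$.
\end{lemma}

\begin{proof}
Put $x_j'=(e-\sqrt2\,b(j))/\sqrt3$. Then $x_j,x_j'$ is an orthonormal basis of $\langle e,b(j)\rangle$. By (R1) and (R2),
$$
[x_j]+[x_j']=[e]+[b(j)]=[b(j)].
$$
Since $b(j)\cdot b(k)=-\frac12$ for $j\ne k$, the vectors $x_0',x_1',x_2'$ form an orthonormal basis of $\langle e,b_1,b_2\rangle$. So $\sum_j[x_j']=0$, and
$$
\sum_j[P_j]=\sum_j\bigl([x_j]+[a(j)]\bigr)=\sum_j\bigl([b(j)]+[a(j)]\bigr)=\sigma.
$$
For $F=(a_2,b_1,a_1,b_2)$, the six vectors in $\sigma(F)$ are $a_2,\ y_-,\ -y_+,\ a_1,\ z_+,\ z_-$, by (\ref{efive}). As $[a_1]=[a_2]=0$, this gives $[P_+]+[P_-]=\sigma$. The total is $2\sigma=0$.
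\end{proof}

\subsection{A block of odd size}

\begin{lemma}\label{lodd}
There exists a block of odd size.
\end{lemma}

\begin{proof}
By Lemma \ref{lrel}, the element $Z=P_0+P_1+P_2+P_++P_-$ of $\cP$ can be written as $\sum_iS_i-\sum_jS_j'$, for two finite lists of splittings in which repetitions are allowed. Thus
\begin{equation}\label{etrade}
Z+\sum_j2S_j'=\sum_iS_i+\sum_jS_j'\qquad\text{in }\cP.
\end{equation}
Call the terms $Z$ and $2S_j'$ on the left \textit{columns}, and the splittings on the right \textit{rows}. Orient the planes of $Z$ as in Section \ref{sld}. Give opposite orientations to the two copies of each plane in $2S_j'$. Then every column is an isotropic basis of a coordinate subspace of $\R^8$.

The number $N$ of planes on the left, counted with multiplicity, is odd. List these oriented planes as $Q_\ell$, $\ell\in\ZZ_N$, and let $c(\ell)$ be the column of $Q_\ell$. Since $\cP$ is free, (\ref{etrade}) allows us to match each occurrence of a plane on the left with an occurrence of the same plane on the right. Let $r(\ell)$ be the row of the occurrence matched with $Q_\ell$.

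A row and a column may have several planes in common, so we take $N$ shifted copies of this arrangement. Put
$$
K=\{\text{rows}\}\times\ZZ_N,\qquad X=\{\text{columns}\}\times\ZZ_N\times\{1,2\},
$$
and let $Y$ be the set of coordinates of $\R^8$ that are used by some column. Let $D_{c,g}\subset\R^X$ be the oriented coordinate plane on $(c,g,1),(c,g,2)$. For all $\ell,g\in\ZZ_N$, attach the piece
$$
(D_{c(\ell),\,g+\ell},\ Q_\ell)\quad\text{to the vertex}\quad(r(\ell),g)\in K.
$$

Consider a vertex $k=(r,g)$. The planes $D$ of its pieces are distinct coordinate planes of the form $D_{c,g'}$, because the indices $g+\ell$ are distinct. The planes $Q$ of its pieces form the splitting $r$. Join $k$ to the coordinates of the two subspaces so obtained. Then (B1) holds.

A given plane $D_{c,g}$ is paired exactly once with each $Q_\ell$ in the column $c$. Join its two coordinates to the coordinates of the subspace spanned by that column. Then (B2) follows from Lemma \ref{liso}, since different planes $D_{c,g}$ are orthogonal. We have obtained a block of odd size $N^2$.
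\end{proof}

\subsection{Decomposition of the complete digraph}

Let $\cG$ consist of the octahedron and a block of odd size $p$. Their vectors $\mu$ are $4\cdot\mathbf 1$ and $2p\cdot\mathbf 1$. So the positivity hypothesis of Theorem \ref{tLW} holds, and $2\cdot\mathbf 1$ is an integer combination of these vectors. The degree vectors in the three parts of the octahedron are
$$
(0,2,0,2,0,0),\qquad(2,0,0,0,0,2),\qquad(0,0,2,0,2,0),
$$
and their sum is $2\cdot\mathbf 1$. Both divisibility conditions therefore hold for every odd $n$. Theorem \ref{tLW} and Lemma \ref{lglue} give the following, which completes the proof of Theorem \ref{tmain}.

\begin{proposition}\label{pthree}
A real error basis exists in every sufficiently large odd order.
\end{proposition}

\section{Skew-symmetric matrices and quantum channels}\label{sskew}

An orthogonal skew-symmetric matrix is an orthogonal complex structure, so its order is even. The blocks constructed above also give bases of such matrices.

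\begin{theorem}\label{tskew}
The space $\so(n)$ of real skew-symmetric matrices has an orthogonal basis consisting of orthogonal matrices for every $n\equiv0\pmod4$ and for every sufficiently large $n\equiv2\pmod4$. It has no such basis for $n=6$.
\end{theorem}

\begin{proof}
Use the inner product $\frac12\tr(A^TB)$ on $\so(n)$. For disjoint sets of coordinates $X$ and $Y$, the map $A\mapsto A-A^T$ embeds $\Hom(\R^X,\R^Y)$ isometrically in $\so(n)$. Let $\cC'(D,Q)$ be the image of $\cC(D,Q)$. Its elements of squared length $2$ are complex structures on $D\oplus Q$. For a plane $D$, the unit vectors of the line $\so(D)$ are complex structures on $D$. We call $D\oplus Q$ and $D$ the \textit{supports} of these two kinds of component.

By Lemma \ref{lmix}, it suffices to split $\so(n)$ orthogonally into such components and to divide them into classes with two properties. Each class must contain at most two lines, and its supports must form an orthogonal decomposition of $\R^n$.

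Let $n\equiv2\pmod4$ be large, and put $m=n-1$. We now view a block as a digraph with two colours. The arcs $K\to X$ and $K\to Y$ have colour $1$, and each edge between $X$ and $Y$ becomes two opposite arcs of colour $2$. The octahedron and a block of odd size $p$ have $\mu=(8,8)$ and $\mu=(4p,4p)$, so $(4,4)$ is an integer combination of these. The octahedron has the degree vectors $(0,4,0,0)$ and $(2,0,2,2)$, and the first plus twice the second is $4\cdot\mathbf 1$. Since $m\equiv1\pmod4$, Theorem \ref{tLW} decomposes $K_m^{(2)}$ into blocks.

For $1\le k\le m$, form a class from the line $\R(E_{kn}-E_{nk})$ and the spaces $\cC'(D,Q)$ of all pieces at $k$. Colour $2$ and (B2) show that these components split $\so(n)$ orthogonally. Colour $1$ and (B1) show that the supports in each class decompose $\R^n$.

Now let $n=4g$. Split $\R^n$ into oriented coordinate planes $D_a$, indexed by $a\in\ZZ_{2g-1}\cup\{\infty\}$. Then $\so(n)$ is the orthogonal sum of the lines $\so(D_a)$ and of two components $\cC'(D_a,D_b)$, $\cC'(D_a,\overline{D_b})$ for each unordered pair $\{a,b\}$. These pairs are partitioned into the perfect matchings
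$$
F_c=\bigl\{\{\infty,c\}\bigr\}\cup\bigl\{\{a,b\}:a\ne b,\ a+b=2c\bigr\},\qquad c\in\ZZ_{2g-1}.
$$
Each $F_c$ gives two classes, and only the lines remain to be placed.

Consider the further matching $\{\infty,0\},\{1,2\},\ldots,\{2g-3,2g-2\}$. The sums $4j-1$, for $1\le j<g$, are distinct modulo $2g-1$. So this matching meets each $F_c$ in at most two pairs. We can therefore choose for each of its pairs $\{a,b\}$ a component supported on $D_a\oplus D_b$, in such a way that the chosen components lie in different classes. Replace each chosen component by the two lines $\so(D_a)$ and $\so(D_b)$. The $g$ removed components form one more class, and all classes are as required.

Finally, suppose that $J_1,\ldots,J_{15}$ is such a basis for $n=6$. By Parseval's identity, $\sum_t(J_t)_{ab}(J_t)_{cd}=0$ for distinct $a,b,c,d$. Hence each principal $4\times4$ Pfaffian, summed over $t$, gives zero. Up to fixed signs, these Pfaffians are the off-diagonal entries of $\Pf(J_t)J_t^{-1}=-\Pf(J_t)J_t$. So $\sum_t\Pf(J_t)J_t=0$, which contradicts linear independence.
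\end{proof}

We end with a consequence for the completely depolarizing channel and the antisymmetric Werner--Holevo channel,
$$
\Delta(T)=\frac{\tr(T)I}{n},\qquad \Phi(T)=\frac{\tr(T)I-T^T}{n-1}.
$$
For even $n$, it is shown in \cite{GL} that $\Phi$ is a convex combination of $\binom n2$ conjugations by complex unitary matrices. For large $n$, real matrices suffice.

\begin{theorem}\label{tchan}
For all but finitely many $n$, the least number of conjugations by real orthogonal matrices having $\Delta$ as a convex combination is $n^2$. For all but finitely many even $n$, the corresponding number for $\Phi$ is $\binom n2$.
\end{theorem}

\begin{proof}
For real matrices $A_t$, the map $T\mapsto\sum_tA_tTA_t^T$ and the operator $B\mapsto\sum_t\tr(A_t^TB)A_t$ on $M_n(\R)$ determine each other. For $\Delta$ this operator is a positive multiple of the identity, as one sees by taking the $A_t$ proportional to the $E_{ab}$. For $\Phi$ it is a positive multiple of the orthogonal projection onto $\so(n)$, as one sees by taking the $A_t$ proportional to the $E_{ab}-E_{ba}$.

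The number of terms is at least the rank of this operator, which gives both lower bounds. Conversely, average the conjugations by the members of a basis from Theorem \ref{tmain} or Theorem \ref{tskew}. The result is a multiple of $\Delta$ or of $\Phi$, respectively. It preserves the trace, so the multiple is $1$.
\end{proof}

\end{document}
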